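\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{inotation}[itheorem]{Notation}
\newtheorem{idefinition}[itheorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\def\ord{\operatorname{ord}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\hh{\widehat{h}}
\def\I{\mathcal{I}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\Leg{\mathcal{L}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title[Prime power terms of large index]{Prime power terms of large index in magnified elliptic divisibility sequences.}
\author{Claude}
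\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the elliptic divisibility sequences attached to images of rational points under nontrivial isogenies over $\Q$. We prove unconditionally that, on all but $O(X^{\epsilon})$ elliptic curves of height at most $X$, the indices of their prime power terms are bounded in terms of $\epsilon$ alone. On every curve, each such sequence has at most one prime power term of index above $6\times10^{6}S^{5/2}$, where $S$ is the Szpiro ratio of the source of the isogeny.
\end{abstract}

\maketitle

\section{Introduction}

The Mersenne numbers $2^{n}-1$ record the primes modulo which a power of a point of the multiplicative group becomes trivial. For a rational point $P$ on an elliptic curve the same role is played by the denominators $B_{nP}$ of the multiples of $P$. A heuristic of Einsiedler, Everest and Ward \cite{EEW} predicts that only finitely many of them are prime. Everest, Miller and Stephens \cite{EMS} proved this, also for prime powers, when $P$ is \emph{magnified} (Definition \ref{def-magnified}). For such points one expects much more.

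\begin{conjecture}\label{conj}
There is an absolute constant $N$ such that $B_{nP}$ has at least two distinct prime factors for every $n\ge N$ and every magnified point $P$ on a minimal elliptic curve over $\Q$.
\end{conjecture}

Assuming Lang's conjecture on canonical heights, Everest, Ingram, Mah\'e and Stevens \cite{EIMS} bounded uniformly the \emph{number} of prime power terms. They observed that at most two indices escape a uniform bound, and asked whether these can be excluded. Mah\'e \cite{Mahe} made the bound explicit in terms of the Szpiro ratio, again with two possible exceptions. He also deduced Conjecture \ref{conj}, for isogenies of large enough degree, from Lang's conjecture together with the Hall--Lang conjecture.

This article goes further in two ways. For every curve, we reduce the two exceptional indices to one, and replace the bound on the other indices by one of square root size. Then we remove the last exception, both conjectures and the condition on the degree, at the cost of discarding $O(X^{\epsilon})$ of the curves of height at most $X$.

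\subsection{Background}

\begin{inotation}\label{not-curve}
Elliptic curves over $\Q$ are given by minimal Weierstrass equations and counted up to $\Q$-isomorphism. For such a curve $E$, let $\Delta_{E}$ be the discriminant, $\F_{E}$ the conductor, and
$$S_{E}:=\frac{\log|\Delta_{E}|}{\log\F_{E}}\ge1,\qquad H(E):=\max\{|c_{4}|^{3},c_{6}^{2}\}$$
the Szpiro ratio and the height. Write $E(\C)\simeq\C/(\Z+\tau\Z)$ with $\tau$ in the standard fundamental domain, and put
$$y_{E}:=\operatorname{Im}(\tau),\qquad\eta(E):=\log|\Delta_{E}|+2\pi y_{E}.$$
This is a convenient form of the logarithmic height: $|\eta(E)-\log H(E)|\le3$ by Lemma \ref{lem-eta}. For a nonzero point $R\in E(\Q)$, let $B_{R}\ge1$ be the square root of the denominator of $x(R)$. The canonical height $\hh$ and the local heights $\lambda_{v}$, with $\hh=\sum_{v}\lambda_{v}$, are normalized as in \cite[Chapter VI]{Adv}. Lang's conjecture says that $\eta(E)/\hh(R)$ is bounded over all curves $E$ and all points $R\in E(\Q)$ of infinite order.
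\end{inotation}

\begin{idefinition}\label{def-magnified}
A point $P\in E(\Q)$ of infinite order is \emph{magnified} if it is the image of a rational point under an isogeny defined over $\Q$ of degree at least $2$.
\end{idefinition}

\subsection{Statement of the results}

\begin{inotation}\label{not-point}
Let $P'$ be a rational point of infinite order on an elliptic curve $E'$ over $\Q$. Fix an integer $m$ with $1\le m\le10^{5}$, and put
$$\rho:=\max\left\{m^{2},\frac{\eta(E')}{\hh(P')}\right\}.$$
Given an isogeny $\sigma:E'\longrightarrow E$ over $\Q$, put $P:=\sigma(P')$. Let $\I_{m}$ be the set of $n\ge1$ such that at most one prime factor of $B_{nP}$ does not divide $B_{mP'}$.
\end{inotation}

The set $\I_{1}$ is the one studied in \cite{Mahe}. It contains every $n$ for which $B_{nP}$ is a prime power. If $\sigma$ is cyclic then $\deg(\sigma)\le163$ (see \cite{Mazur,Kenku}), and $\I_{\deg(\sigma)}$ contains every $n$ for which $B_{nP}/B_{P}$ is a prime power, as considered in \cite{EIMS}.

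\begin{itheorem}\label{thm-all}
Keep Notation \ref{not-point} and suppose that $\deg(\sigma)\ge2$.
\begin{enumerate}
\item At most one $n\in\I_{m}$ satisfies $n\ge32\sqrt{\rho}$.
\item There is no such $n$ if $\sigma$ is a composite of two isogenies over $\Q$ of degree at least $2$.
\item If $n\in\I_{m}$ and $n\ge1000\rho$, then $n$ is prime.
\end{enumerate}
Moreover $\rho\le3\times10^{10}S_{E'}^{5}$. In particular at most one element of $\I_{m}$ exceeds $6\times10^{6}S_{E'}^{5/2}$.
\end{itheorem}

For comparison, put $C_{\sigma}=(20S)^{8}10^{4S}$ with $S=\max\{S_{E},S_{E'}\}$. The main theorem of \cite{Mahe}, with the constants of the arXiv version, says that at most two primes in $\I_{1}$ exceed $77C_{\sigma}$, and that its composite elements are at most $\max\{18C_{\sigma}\log^{2}(70C_{\sigma}),490000C_{\sigma}\}$. There $C_{\sigma}$ serves as an upper bound for the ratio in Lang's conjecture. So those bounds are at least linear in that ratio, whichever estimate for it is used.

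\begin{itheorem}\label{thm-most}
There is an absolute constant $c$ such that for every $0<\epsilon<1$ there is an integer $N\le(2/\epsilon)^{c}$ with the following property. For $X\ge2$, all but $O_{\epsilon}(X^{\epsilon})$ of the elliptic curves $E$ over $\Q$ with $H(E)\le X$ satisfy both assertions below, for every $n\ge N$ and every $(E',P',\sigma,m)$ as in Notation \ref{not-point} with $\sigma$ a composite of $r\ge0$ isogenies over $\Q$ of degree at least $2$.
\begin{enumerate}
\item $B_{nP}$ has at least $r+1$ distinct prime factors.
\item If $\hh(P')\le\log X$, then $B_{nP}$ has at least $r+1$ distinct prime factors which do not divide $B_{mP'}$.
\end{enumerate}
\end{itheorem}

With $r=1$, assertion (a) is the conclusion of Conjecture \ref{conj}, for all magnified points of $E$ whatever their height. With $r\ge2$ it is a uniform version, for rational isogenies, of a result of Everest and King \cite{EK}. With $r=0$ it says that $nP$ is never integral for $n\ge N$. The exceptional set should be compared with the number of all curves with $H(E)\le X$, which has order $X^{5/6}$, and with the number of those having a rational $2$-isogeny, which has order $X^{1/2}$ \cite{HaSn}.

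We do not prove Conjecture \ref{conj} itself. The exceptional set in Theorem \ref{thm-most} is not shown to be finite, and even under Lang's conjecture Theorem \ref{thm-all} leaves one index without a uniform bound.

Sections \ref{sec-den} and \ref{sec-szpiro} contain the height estimates. In Section \ref{sec-chain} we show that all large elements of $\I_{m}$ come from a single torsion point lying extremely close to $P'$, which gives Theorem \ref{thm-all}. The combination of a gap principle with David's theorem used there goes back to Ingram \cite{Ingram}; see also \cite{Mahe,Stange}. In Section \ref{sec-count} we let the curve vary and count the pairs $(E',P')$ for which such a torsion point exists. Theorem \ref{thm-most} follows in Section \ref{sec-most}.

Implied constants are absolute unless a subscript indicates otherwise.

\section{Denominators and the distance to the origin.}\label{sec-den}

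\subsection{Background on heights.}

Let $E$ be as in Notation \ref{not-curve}, and put $y=y_{E}$ and $q=e^{2\pi i\tau}$. Since $|\Delta_{E}|\ge\F_{E}\ge11$ and $y\ge\sqrt3/2$, we have $\eta(E)>7.8$ and $|q|<0.00434$. The minimal differential has period lattice $\omega_{1}(\Z+\tau\Z)$, where
\begin{equation}\label{eq-delta}
\Delta_{E}=(2\pi/\omega_{1})^{12}\,q\prod_{k\ge1}(1-q^{k})^{24}.
\end{equation}

\begin{lemma}\label{lem-eta}
We have $|\eta(E)-\log H(E)|\le3$. If $E\longrightarrow F$ is an isogeny over $\Q$ of degree $D$, then $\eta(F)\le2\eta(E)+10\log D$.
\end{lemma}
\begin{proof}
The first assertion follows from $H(E)=|\Delta_{E}|\max\{|j|,|j-1728|\}$ and the inequality $\big||j|-e^{2\pi y}\big|\le2079$ of \cite[Lemma 1]{BMZ}.

The second is the usual comparison of Faltings heights. Let $A_{E}=|\omega_{1}|^{2}y$. The minimal differential of $F$ pulls back to an integral multiple of that of $E$, so $A_{F}\ge A_{E}/D$. By (\ref{eq-delta}), the number $-6\log A_{E}$ is within $0.11$ of $\eta(E)-6\log y_{E}-12\log(2\pi)$. Hence
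$$\eta(F)-6\log y_{F}\le\eta(E)+1.09+6\log D.$$
It remains to note that $6\log y_{F}\le6y_{F}/e\le0.36\,\eta(F)$.
\end{proof}

\begin{notation}
For $R\in E(\C)$, let $\|R\|$ be the minimum of $|z|/\sqrt{y}$ over all $z\in\C$ representing $R$. This is the distance from $R$ to $0$ for the flat metric of area $1$, and it makes sense for any complex elliptic curve. We have
\begin{equation}\label{eq-torsion}
\|R\|\le\sqrt{y},\qquad\|T\|\ge\frac{1}{k\sqrt{y}}\quad\text{if }T\ne0\text{ and }kT=0,
\end{equation}
and over $\Q$ we have $\sqrt{y}\le e^{\eta(E)/30}$. An isogeny $\varphi$ of degree $D$ multiplies the metric by $\sqrt{D}$, so
\begin{equation}\label{eq-scale}
\|\varphi R\|=\sqrt{D}\min_{T\in\ker(\varphi)}\|R-T\|.
\end{equation}
\end{notation}

Let $\mathbf{b}$ be the function of period $1$ equal to $s^{2}-s+\frac16$ on $[0,1]$. If $R\neq0$ is represented by $z=a+ib$ with $0\le b\le y/2$, and $u=e^{2\pi iz}$, then by \cite[Theorem VI.3.4]{Adv}
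\begin{equation}\label{eq-lambda}
\lambda_{\infty}(R)=\pi y\,\mathbf{b}(b/y)-\log|1-u|-\sum_{k\ge1}\log\left|(1-q^{k}u)(1-q^{k}/u)\right|.
\end{equation}

\begin{lemma}\label{lem-den}
Every nonzero $R\in E(\Q)$ satisfies
$$\left|\log B_{R}-\hh(R)-\log\|R\|\right|\le\eta(E)/2.$$
In particular $\log B_{R}\le\hh(R)+\eta(E)$.
\end{lemma}
\begin{proof}
By Tate's estimate \cite[Chapter III, Theorem 4.5]{Lang}, for every prime $p$ the height $\lambda_{p}(R)$ differs from $\ord_{p}(B_{R})\log p$ by at most $\frac1{12}\ord_{p}(\Delta_{E})\log p$. So it suffices to prove that $\big|\lambda_{\infty}(R)+\log\|R\|\big|\le\pi y$.

Changing the sign of $R$ if necessary, represent it by $z=a+ib$ with $|a|\le1/2$ and $0\le b\le y/2$. Then $|z|\le0.77y$. In (\ref{eq-lambda}) the first term is at most $\pi y/6$ in absolute value, and the series at most $0.08$.

Let $z_{0}$ be a shortest representative of $R$. If $|z_{0}|<\sqrt3/4$ then $z=z_{0}$. As $|1-u|\le\min\{2,2\pi|z|\}$, we get $|1-u|\le2\pi|z_{0}|$ in all cases. Conversely, if $b\ge1/10$ then $|1-u|\ge0.46$, and otherwise
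$$|1-u|^{2}=(1-|u|)^{2}+4|u|\sin^{2}(\pi a)\ge4|z|^{2}.$$
In both cases $|1-u|\ge|z|/(2y)\ge|z_{0}|/(2y)$. So $|1-u|/\|R\|$ lies between $1/(2\sqrt y)$ and $2\pi\sqrt y$. Finally $\pi y/6+0.08+\log(2\pi\sqrt y)\le\pi y$ for $y\ge\sqrt3/2$.
\end{proof}

\subsection{A consequence of David's theorem.}

We need the following special case of \cite[Th\'eor\`eme 2.1]{David}. Put $g_{2}=c_{4}/12$, $g_{3}=c_{6}/216$ and $h_{0}=\max\{1,h(1:g_{2}:g_{3}),h(j)\}$, where $h$ is the logarithmic Weil height. Let $u_{1},u_{2},u_{3}$ be elliptic logarithms of points $R_{1},R_{2},R_{3}\in E(\Q)$, and let $\Lambda=\sum b_{i}u_{i}$ be nonzero, with $b_{i}\in\Z$. If $V$ is at least as large as all the numbers $eh_{0}$, $\log|b_{i}|$, $3\hh(R_{i})$ and $3\pi|u_{i}/\omega_{1}|^{2}/y$, then
$$\log|\Lambda|\ge-10^{70}V^{3}(V+1)(\log V+h_{0}+1)^{4}.$$

\begin{lemma}\label{lem-david}
If $R\in E(\Q)$ has infinite order and $k\ge1$, then
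$$-\log\|kR\|\le10^{100}\left(\eta(E)+\hh(R)+\log k\right)^{8}.$$
\end{lemma}
\begin{proof}
Take $u_{1}=\omega_{1}$ and $u_{2}=\tau\omega_{1}$. Let $u_{3}$ be a logarithm of $R$ whose coordinates in this basis lie in $[-1/2,1/2]$. Then $|\omega_{1}|\sqrt y\,\|kR\|=|\Lambda|$ with $b_{3}=k$ and suitable $|b_{1}|,|b_{2}|\le2k$. We have $h_{0}\le\eta(E)+3\le1.4\eta(E)$ by Lemma \ref{lem-eta}, and $3\pi|u_{i}/\omega_{1}|^{2}/y\le3\pi|\tau|^{2}/y\le2\eta(E)$. So $V=4(\eta(E)+\hh(R)+\log k)$ is admissible. Since $|\omega_{1}|\le2\pi$ by (\ref{eq-delta}), the lemma follows.
\end{proof}

\section{The canonical height and the Szpiro ratio.}\label{sec-szpiro}

Hindry and Silverman \cite{HS} bounded the ratio in Lang's conjecture by an exponential function of $S_{E}$. Petsche \cite{Petsche} proved that $\log|\Delta_{E}|/\hh(R)\ll S_{E}^{6}\log^{2}(2S_{E})$; see also \cite{David97} for polynomial estimates obtained by transcendence methods. We need an explicit bound involving $\eta(E)$. We obtain it by the averaging method of \cite{HS}, applied to one value of the Tamagawa number at a time.

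\begin{proposition}\label{prop-szpiro}
Every $R\in E(\Q)$ of infinite order satisfies
$$\eta(E)\le3\times10^{10}S_{E}^{5}\,\hh(R)\qquad\text{and}\qquad-\log\hh(R)\le4\eta(E).$$
\end{proposition}
\begin{proof}
Write $\eta=\eta(E)$ and $S=S_{E}$. Put $w_{\infty}=2\pi y$ and $w_{p}=\ord_{p}(\Delta_{E})\log p$, so that $\eta=\sum_{v}w_{v}$. Let $\gamma_{p}$ be the Tamagawa number at $p$, and for $k\ge1$ put
$$V_{k}:=w_{\infty}+\sum_{p\,:\,\gamma_{p}\mid k}w_{p}.$$
We first bound $V_{k}$. Let $M=\lceil5\eta/V_{k}\rceil\le6\eta/V_{k}$. Cut the fundamental domain $[0,1[\,+\,i[0,y[$ into $60$ rectangles of width $1/6$ and height $y/10$. One of them contains $M+1$ of the points $lkR$ with $0\le l\le60M$, say $R_{0},\dots,R_{M}$. Let $\overline\lambda_{v}$ be the mean of $\lambda_{v}(R_{i}-R_{j})$ over the pairs $i\ne j$.

Up to sign, each difference is represented by $a+ib$ with $|a|\le1/6$ and $0\le b\le y/10$. Then $|1-u|\le1$ in (\ref{eq-lambda}), and the series is at most $0.012$. So
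$$\overline\lambda_{\infty}\ge\pi y\,\mathbf{b}(1/10)-0.012\ge w_{\infty}/30.$$
If $\gamma_{p}\mid k$, the differences have nonsingular reduction at $p$, so $\overline\lambda_{p}\ge w_{p}/12$ by \cite[Theorem VI.4.1]{Adv}.

For any prime $p$ we have $\overline\lambda_{p}\ge-w_{p}/(12M)$. Indeed $\lambda_{p}\ge0$ if the reduction is potentially good. Otherwise Tate's parametrization over an extension of $\Q_{p}$ gives a homomorphism $\alpha:E(\Q)\longrightarrow\R/\Z$ with $\lambda_{p}\ge\frac12(\mathbf{b}\circ\alpha)\log|j(E)|_{p}$ (see \cite[Theorem VI.4.2]{Adv}), and $0<\log|j(E)|_{p}\le w_{p}$. The Fourier coefficients of $\mathbf{b}$ are nonnegative, so $\sum_{i,j}\mathbf{b}(\alpha(R_{i})-\alpha(R_{j}))\ge0$. The diagonal terms contribute $(M+1)/6$, and the claim follows.

Summing over all places gives
$$(60Mk)^{2}\,\hh(R)\ge\frac{V_{k}}{30}-\frac{\eta}{12M}\ge\frac{V_{k}}{60}.$$
Hence $V_{k}\le\theta k^{2/3}\eta$ for every $k$, where $\theta=200(\hh(R)/\eta)^{1/3}$.

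A prime of split multiplicative reduction contributes $w_{p}/\gamma_{p}$ to $\log\F_{E}$. Any other prime contributes at most $w_{p}$ and has $\gamma_{p}\mid12$. Treating separately the primes with $\gamma_{p}>2S$, we get
$$\frac{\eta}{S}\le w_{\infty}+\log\F_{E}\le V_{12}+\sum_{k\le2S}\frac{V_{k}}{k}+\frac{\eta}{2S}.$$
So $1/(2S)\le\theta\left(12^{2/3}+\frac32(2S)^{2/3}\right)\le7.63\,\theta S^{2/3}$. This is the first inequality, since $(400\times7.63)^{3}<3\times10^{10}$. As $S\le\eta/\log11$, it implies $-\log\hh(R)\le20+4\log\eta\le4\eta$.
\end{proof}

\section{Prime factors along a chain of isogenies.}\label{sec-chain}

In this section all isogenies are defined over $\Q$. We keep Notation \ref{not-point} and put
$$h:=\hh(P'),\qquad\mu:=\rho h=\max\{m^{2}h,\eta(E')\}>7.8.$$

\subsection{Steps which bring no new prime.}

Put $\nu_{2}=2$, and $\nu_{p}=1$ for odd primes $p$. Let $R$ be a rational point of infinite order and $\psi$ an isogeny from its curve. We recall three standard consequences of the theory of formal groups (see \cite[Chapters IV and VII]{AEC} and \cite[Section 2]{EIMS}).
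\begin{itemize}
\item $B_{R}$ divides $B_{\psi R}$.
\item If $p\mid B_{R}$, then $\ord_{p}(B_{2R})\ge\nu_{p}$.
\item If $\ord_{p}(B_{R})\ge\nu_{p}$, then $\ord_{p}(B_{kR})=\ord_{p}(kB_{R})$ for all $k\ge1$. By the dual isogeny it follows that $\ord_{p}(B_{\psi R})\le\ord_{p}(\deg(\psi)B_{R})$.
\end{itemize}

\begin{definition}
A \emph{step} is a pair $(\varphi,\Phi)$ of isogenies with source $E'$ such that $\Phi=\psi\circ\varphi$ with $\deg(\psi)\ge2$. Its \emph{degree} is $D=\deg(\Phi)$. The step is \emph{large} if $D\ge1000\rho$, and \emph{idle} if
$$B_{\Phi P'}\le2D\,B_{2mP'}B_{\varphi P'}.$$
A \emph{chain} is a sequence $\varphi_{0}=\mathrm{id},\varphi_{1},\dots,\varphi_{k}$ in which each pair $(\varphi_{i-1},\varphi_{i})$ is a step.
\end{definition}

\begin{lemma}\label{lem-chain}
Let $\varphi_{0},\dots,\varphi_{k}$ be a chain. If exactly $s$ prime factors of $B_{\varphi_{k}P'}$ do not divide $B_{mP'}$, then at least $k-s$ steps of the chain are idle.
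\end{lemma}
\begin{proof}
For each of these $s$ primes $p$, mark the step, if there is one, at which $\ord_{p}(B_{\varphi_{i}P'})$ first becomes at least $\nu_{p}$. Let $(\varphi,\Phi)$ be an unmarked step of degree $D$, and let $p$ divide $B_{\Phi P'}$.

If $p\mid B_{mP'}$, then $\ord_{p}(B_{\Phi P'})\le\ord_{p}(B_{2mDP'})=\ord_{p}(DB_{2mP'})$. Otherwise $p$ is one of the $s$ primes, and there are two possibilities. Either $\ord_{p}(B_{\varphi P'})\ge\nu_{p}$, and then $\ord_{p}(B_{\Phi P'})\le\ord_{p}(DB_{\varphi P'})$; or $\ord_{p}(B_{\Phi P'})<\nu_{p}$, and then $p=2$ and this order is $1$. So $B_{\Phi P'}$ divides $2DB_{2mP'}B_{\varphi P'}$.
\end{proof}

\subsection{A gap principle for idle steps.}

\begin{proposition}\label{prop-gap}
Suppose that a large idle step exists. Then there is a torsion point $T\in E'(\C)$ such that every large idle step $(\varphi,\Phi)$, of degree $D$ say, has the following properties:
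\begin{enumerate}
\item $\Phi T=0$ and $\varphi T\ne0$;
\item every isogeny $\chi$ over $\Q$ with $\chi T=0$ has degree greater than $D/3$;
\item $\|P'-T\|\le e^{-2Dh/5}\le1/(2D\sqrt{y_{E'}})$;
\item $Dh\le10^{114}\mu^{8}$.
\end{enumerate}
In particular a chain contains at most one large idle step.
\end{proposition}
\begin{proof}
Consider a large idle step and put $W=Dh\ge1000\mu>7800$. By Proposition \ref{prop-szpiro},
\begin{equation}\label{eq-logD}
\log D\le\log W+4\mu\le W/190.
\end{equation}
By Lemma \ref{lem-eta}, the target $F$ of any isogeny from $E'$ of degree at most $D$ then satisfies $\eta(F)\le W/18$. We also have $\log(2D)\le W/180$ and $\hh(\varphi P')\le W/2$, and Lemma \ref{lem-den} gives $\log B_{2mP'}\le5\mu\le W/200$. Now apply Lemma \ref{lem-den} to $\Phi P'$ and $\varphi P'$. Since the step is idle,
$$W+\log\|\Phi P'\|-\frac{W}{36}\le\frac{W}{180}+\frac{W}{200}+\frac W2+\log\|\varphi P'\|+\frac{W}{36}.$$
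As $\log\|\varphi P'\|\le W/540$ by (\ref{eq-torsion}), this yields
\begin{equation}\label{eq-jump}
\|\Phi P'\|\le e^{-2W/5}\min\{1,\|\varphi P'\|\}.
\end{equation}

By (\ref{eq-scale}) there is $T\in\ker(\Phi)$ with $\|P'-T\|=\|\Phi P'\|/\sqrt D$. If $\chi T=0$ and $\deg(\chi)\le D$, then $\|\chi P'\|\le\|\Phi P'\|$. By (\ref{eq-jump}) this is impossible for $\chi=\varphi$, which proves (a). For any such $\chi$, Lemma \ref{lem-den} gives
$$0\le\log B_{\chi P'}\le h\deg(\chi)-\frac{2W}5+\frac W{36},$$
which proves (b).

Applying the dual of $\Phi$, we get $\|DP'\|\le\sqrt D\,\|\Phi P'\|\le e^{-W/3}$. So Lemma \ref{lem-david} and (\ref{eq-logD}) give
$$W\le3\times10^{100}(6\mu+\log W)^{8}.$$
If $\log W>40\mu>312$, this implies $\log W\le232+8\log(1.15\log W)$, which is false. So $\log W\le40\mu$, and (d) follows. Moreover $D\le e^{44\mu}$ by (\ref{eq-logD}), whereas $\|P'-T\|\le e^{-2W/5}\le e^{-400\mu}$. This proves (c).

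It remains to see that $T$ does not depend on the step. Let $T_{1},T_{2}$ come from large idle steps of degrees $D_{1},D_{2}$. Then $D_{1}D_{2}(T_{1}-T_{2})=0$ and
$$\|T_{1}-T_{2}\|\le2e^{-400\mu}<e^{-89\mu}\le\frac{1}{D_{1}D_{2}\sqrt{y_{E'}}}.$$
So $T_{1}=T_{2}$ by (\ref{eq-torsion}). The last assertion follows from (a), because the kernels increase along a chain.
\end{proof}

\subsection{The proof of Theorem \ref{thm-all}.}

Let $n\in\I_{m}$ satisfy $n^{2}\ge1000\rho$. By Lemma \ref{lem-chain} and Proposition \ref{prop-gap}, no chain of three large steps ends with $\sigma\circ[n]$. If $\sigma=\sigma_{2}\circ\sigma_{1}$ with both degrees at least $2$, then $\mathrm{id},[n],\sigma_{1}\circ[n],\sigma\circ[n]$ is such a chain. This proves (b). The chain $\mathrm{id},[a],[n],\sigma\circ[n]$ shows in the same way that
\begin{equation}\label{eq-divisor}
\text{every proper divisor $a$ of $n$ satisfies }a^{2}<1000\rho.
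\end{equation}
A composite $n$ has a proper divisor $a\ge\sqrt n$, so (c) follows.

By Lemma \ref{lem-chain}, one of the two steps of the chain $\mathrm{id},[n],\sigma\circ[n]$ is idle. Let $T$ be the point given by Proposition \ref{prop-gap}, which does not depend on $n$. If the first step is idle, parts (a) and (b) of that proposition show that $T$ has order exactly $n$. If the second is idle, they show that $\sigma T$ has order exactly $n$. The order of $\sigma T$ divides that of $T$. So if there were two such indices $n$, one would be a proper divisor of the other, contrary to (\ref{eq-divisor}). This proves (a). The bound for $\rho$ follows from Proposition \ref{prop-szpiro}.\qed

\begin{remark}
If $nP'$ is integral, then the step $(\mathrm{id},[n])$ is idle. So, for any $P'$ of infinite order, at most one multiple $nP'$ with $n\ge32\max\{1,\eta(E')/\hh(P')\}^{1/2}$ is integral. Stange \cite[Theorem 1]{Stange} proved this with a threshold of order $\rho\log(2\rho)$, and raised the possibility of the square root.
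\end{remark}

\section{Algebraic points close to the torsion sections of the Legendre family.}\label{sec-count}

For $t\in U:=\C\setminus\{0,1\}$, let $\Leg_{t}$ be the curve $Y^{2}=x(x-1)(x-t)$. We count algebraic points $(t,x)$ such that $x$ is very close to the abscissa of a torsion point of $\Leg_{t}$. The auxiliary polynomial is constructed in the manner of Bombieri and Pila \cite{BP}, in the form used by Habegger \cite{Habegger} for points near a definable set. The torsion sections are algebraic curves of unbounded degree, and our exponents must not depend on that degree. We achieve this through a differential equation which they all satisfy.

\subsection{Background on torsion sections.}

\begin{lemma}\label{lem-size}
Let $t\in U$ and $y=y_{\Leg_{t}}$. Let $T\in\Leg_{t}(\C)$ be nonzero, with $DT=0$. Then $|x(T)|\ll D^{2}\max\{1,|t|\}$. If $\|R-T\|\le1/(2D\sqrt y)$, then
$$|x(R)-x(T)|\ll D^{3}\max\{1,|t|\}\sqrt y\,\|R-T\|.$$
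\end{lemma}
\begin{proof}
We have $x=\wp(z)+(1+t)/3$, for the lattice with invariants $g_{2}=\frac43(t^{2}-t+1)$ and $g_{3}=\frac4{27}(t+1)(t-2)(2t-1)$. Let $\omega$ be the length of a shortest nonzero period. The Eisenstein series of weights $4$ and $6$ have no common zero and tend to $1$ at the cusp. Hence
$$\omega^{-2}\asymp\max\{|g_{2}|^{1/2},|g_{3}|^{1/3}\}\ll\max\{1,|t|\}.$$
At distance at least $\omega/(2D)$ from the lattice, the series for $\wp'$ gives $\wp'\ll(D/\omega)^{3}$, and then the Weierstrass equation gives $\wp\ll(D/\omega)^{2}$. A logarithm of $T$ is at distance at least $\omega/D$ from the lattice, and at distance $\omega\sqrt y\,\|R-T\|$ from some logarithm of $R$. Both assertions follow.
\end{proof}

\begin{notation}\label{not-picard}
Let $\omega_{1}(t),\omega_{2}(t)$ be a local holomorphic basis of periods of $\Leg_{t}$. For $\beta\in\C^{2}\setminus\Z^{2}$, let $\xi_{\beta}(t)$ be the abscissa of the point with logarithm $\beta_{1}\omega_{1}(t)+\beta_{2}\omega_{2}(t)$. Put
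\begin{align*}
f(t,x,z):={}&\frac{z^{2}}2\left(\frac1x+\frac1{x-1}+\frac1{x-t}\right)-z\left(\frac1t+\frac1{t-1}+\frac1{x-t}\right)\\
&+\frac{x(x-1)}{2t(t-1)(x-t)}.
\end{align*}
By a classical theorem of Picard and Fuchs (see \cite[Section 1]{Manin} and \cite{Mazzocco}), a holomorphic germ $\xi$ with $\xi(t)\notin\{0,1,t\}$ satisfies $\xi''=f(t,\xi,\xi')$ if and only if $\xi=\xi_{\beta}$ for a constant $\beta$. This equation is a special case of the sixth Painlev\'e equation. Put
$$\Theta:=t(t-1)x(x-1)(x-t),\qquad\D:=\Theta\left(\partial_{t}+z\partial_{x}+f\partial_{z}\right).$$
Then $\D$ is a polynomial vector field on $\C^{3}$. Where $\Theta\ne0$, its trajectories are the curves $(t,\xi_{\beta}(t),\xi_{\beta}'(t))$.
\end{notation}

The next lemma recovers the coefficients of a polynomial from its derivatives along any trajectory.

\begin{lemma}\label{lem-null}
For every integer $L\ge2$ there are a positive integer $A\le L^{O(1)}$, and polynomials $\Omega\in\Z[t,x]$ and $u_{ijk}\in\C[t,x,z]$ of degree at most $A$, such that:
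\begin{enumerate}
\item $\Theta$ divides $\Omega$, and $\Omega(t,x)\ne0$ whenever $t\in U$ and $x$ is the abscissa of a point of infinite order on $\Leg_{t}$;
\item for every $G=\sum_{0\le i,j\le L}g_{ij}t^{i}x^{j}\in\C[t,x]$ and all $i,j$,
$$g_{ij}\,\Omega=\sum_{k=0}^{A}u_{ijk}\,\D^{k}G.$$
\end{enumerate}
\end{lemma}
\begin{proof}
We use two known results.

The first is due to Gabrielov \cite{Gabrielov}. Consider a vector field of degree $b$ on $\C^{3}$, a point where it does not vanish, and a polynomial of degree $a$ which is not identically zero on the trajectory through that point. Then the order of vanishing along the trajectory is at most $2^{5}\sum_{i=0}^{2}(a+i(b-1))^{6}$.

The second is due to Koll\'ar \cite[Corollary 1.7]{Kollar}. If $F\in\C[t,x,z]$ vanishes at the common zeros of polynomials $F_{l}$ of degree at most $b$, with $b\ge3$, then $F^{s}=\sum v_{l}F_{l}$ with $1\le s\le b^{3}$ and $\deg(v_{l}F_{l})\le(1+\deg F)b^{3}$.

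Choose an integer $K\ll L^{6}$ exceeding both $(L+1)^{2}$ and Gabrielov's bound for $\D$ and $a=2L$. Form the matrix with entries $\D^{k}(t^{i}x^{j})$, with rows $0\le k\le K$ and columns $0\le i,j\le L$. Let the $F_{l}$ be its maximal minors. They have degree $O(L^{8})$.

Let $(t_{0},x_{0},z_{0})$ be a common zero of the $F_{l}$ at which $\Theta\ne0$, and let $\xi_{\beta}$ give its trajectory. Some nonzero $G$ as in (b) has $\D^{k}G(t_{0},x_{0},z_{0})=0$ for all $k\le K$. Hence $G(t,\xi_{\beta}(t))$ vanishes identically, and $\xi_{\beta}$ has at most $L$ branches over $U$.

In a suitable basis of periods, the monodromy of the Legendre family contains $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, up to sign. So each of the vectors $(\beta_{1},\beta_{2}+2k\beta_{1})$ with $0\le k\le2L$ gives a branch. Since $\omega_{2}/\omega_{1}$ is not constant, two vectors give the same branch only if they agree up to sign modulo $\Z^{2}$. So two of these $2L+1$ vectors agree modulo $\Z^{2}$, and $\beta_{1}$ is rational with denominator at most $4L$. The same holds for $\beta_{2}$. Thus $x_{0}$ is the abscissa of a point of order at most $16L^{2}$.

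Let $\Psi\in\Z[t,x]$ be the product of the squares of the division polynomials of $\Leg_{t}$ of index at most $16L^{2}$. It has degree $O(L^{6})$, and we have shown that $\Theta\Psi$ vanishes at the common zeros of the $F_{l}$. Koll\'ar's theorem gives an identity $\Omega:=(\Theta\Psi)^{s}=\sum v_{l}F_{l}$ in which all degrees are $L^{O(1)}$. Assertion (a) is clear. By Cramer's rule, $g_{ij}F_{l}$ is a linear combination of the $\D^{k}G$ whose coefficients are cofactors, which do not depend on $G$. This gives (b).
\end{proof}

\subsection{The counting argument.}

\begin{proposition}\label{prop-count}
For every $0<\delta<1$ there is $\kappa\le(2/\delta)^{O(1)}$ such that the following holds for all $Z$ large enough in terms of $\delta$ and all integers $2\le D\le Z$. There are at most $D^{2}Z^{3\delta}$ pairs $(t_{0},x_{0})\in U\times\C$ such that
\begin{enumerate}
\item $[\Q(t_{0},x_{0}):\Q]\le6$, and $t_{0},x_{0}$ have absolute multiplicative height at most $Z$;
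\item $x_{0}$ is the abscissa of a point of infinite order on $\Leg_{t_{0}}$;
\item $|x_{0}-x(T)|\le Z^{-\kappa}$ for some nonzero $T\in\Leg_{t_{0}}[D]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $L=\lceil6000/\delta\rceil$, and take $A$, $\Omega$ and $u_{ijk}$ from Lemma \ref{lem-null}. Put
$$J=\lceil52L/\delta\rceil,\qquad M=\lceil(23L+102A)/\delta\rceil,\qquad\kappa=83M.$$
Since $Z$ is large, factors depending only on $\delta$ can be absorbed in powers of $Z$. We use Liouville's inequality in the following form. If $G\in\Z[t,x]$ has degree at most $a$ in each variable, and the absolute values of its coefficients have sum $\ell$, then $G(t_{0},x_{0})=0$ or $|G(t_{0},x_{0})|\ge(\ell Z^{2a})^{-6}$.

\medskip\noindent\textbf{Step 1: reduction to a small disc.}
Put $\varrho(t)=\min\{|t|,|t-1|\}$. By (a) we have $|x_{0}|\le Z^{6}$, and $t_{0}$ lies in the region $Z^{-7}\le\varrho(t)\le Z^{7}$. Splitting the values of $\varrho$ dyadically, we cover this region by $O(Z^{2\delta}\log Z)$ discs $|t-a|\le Z^{-\delta}\varrho(a)/2$ with centres $a$ in the region.

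Fix $a$ and write $t=a+s\varrho(a)/2$. On the disc $|s|<2$, the abscissae of the nonzero $D$-torsion points are given by fewer than $D^{2}$ holomorphic functions of $t$. Fix one of them, say $\xi$. By Lemma \ref{lem-size}, $|t|$ and $|\xi(t)|$ are at most $Z^{10}$ for $|s|\le1$.

Let $\Sigma$ be the set of pairs satisfying (a) and (b) such that the coordinate $s_{0}$ of $t_{0}$ has $|s_{0}|\le Z^{-\delta}$, and $|x_{0}-\xi(t_{0})|\le Z^{-\kappa}$. It suffices to prove that $\Sigma$ has fewer than $M$ elements.

\medskip\noindent\textbf{Step 2: a polynomial vanishing on $\Sigma$.}
Let $G=\sum_{0\le i,j\le L}g_{ij}t^{i}x^{j}$ have integer coefficients with $|g_{ij}|\le Z^{L}$, and put $g(s)=G(t,\xi(t))$. Then $|g|\le Z^{22L}$ on the unit disc, so the Taylor coefficients of $g$ at $0$ obey the same bound.

There are at least $Z^{L(L+1)^{2}}$ such polynomials with nonnegative coefficients. The possible values of the first $J$ Taylor coefficients are covered by $Z^{105LJ}$ cubes of side $Z^{-30L}/2$ in $\C^{J}=\R^{2J}$, and $105J<(L+1)^{2}$. Subtracting two polynomials which fall in the same cube, we get $G\ne0$ as above for which these $J$ coefficients are at most $Z^{-30L}$. For $|s|\le Z^{-\delta}$ it follows that
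$$|g(s)|\le2Z^{-30L}+2Z^{22L-\delta J}\le4Z^{-30L}.$$
Let $(t_{0},x_{0})\in\Sigma$. Bounding $\partial_{x}G$ gives $|G(t_{0},x_{0})-g(s_{0})|\le Z^{22L-\kappa}$, so $|G(t_{0},x_{0})|<Z^{-24L}$. By Liouville's inequality $G(t_{0},x_{0})=0$. Therefore
\begin{equation}\label{eq-small}
|g(s_{0})|\le Z^{22L-\kappa}.
\end{equation}

\medskip\noindent\textbf{Step 3: a derivative which is not small.}
Let $(t_{0},x_{0})\in\Sigma$ and put $Q=(t_{0},\xi(t_{0}),\xi'(t_{0}))$. By (b), Lemma \ref{lem-null}(a) and Liouville's inequality, $|\Omega(t_{0},x_{0})|\ge Z^{-13A}$. Replacing $x_{0}$ by $\xi(t_{0})$ changes this value by at most $Z^{11A-\kappa}$, so $|\Omega(Q)|\ge Z^{-13A}/2$. In particular $\Theta(Q)\ne0$, and $(t,\xi,\xi')$ is the trajectory of $\D$ through $Q$.

By Cauchy's estimate the coordinates of $Q$ are at most $Z^{19}$, so $|u_{ijk}(Q)|\le Z^{20A}$. Some $g_{ij}$ is a nonzero integer. So Lemma \ref{lem-null}(b) gives $|\D^{k}G(Q)|\ge Z^{-34A}$ for some $k\le A$.

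On the trajectory, $\D$ acts as $\vartheta(s)\,d/ds$, where $\vartheta=2\Theta(t,\xi(t))/\varrho(a)$ is bounded by $Z^{59}$ on the unit disc. By Cauchy's estimate again, $\D^{k}G(Q)$ is a linear combination of $g(s_{0}),\dots,g^{(k)}(s_{0})$ with coefficients at most $Z^{60A}$. Hence
\begin{equation}\label{eq-large}
\max_{0\le i\le A}|g^{(i)}(s_{0})|\ge Z^{-100A}.
\end{equation}

\medskip\noindent\textbf{Step 4: interpolation.}
Distinct algebraic numbers of degree at most $6$ and height at most $Z$ differ by at least $(2Z^{2})^{-36}\ge Z^{-73}$. So an element of $\Sigma$ is determined by $t_{0}$, and the coordinates $s_{0}$ of distinct elements are at least $Z^{-80}$ apart.

Suppose that $\Sigma$ has $M$ elements, with coordinates $s_{1},\dots,s_{M}$. Let $p$ be the polynomial of degree less than $M$ which agrees with $g$ at these points. By Lagrange's formula and (\ref{eq-small}), on the unit disc we have
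$$|p|\le M2^{M}Z^{80M+22L-\kappa}\le Z^{-M}.$$
Write $g=p+g_{1}\prod_{l}(s-s_{l})$. The maximum principle gives $|g_{1}|\le2^{M+1}Z^{22L}$ on the unit disc. So $|g(s)|\le Z^{23L-\delta M}\le Z^{-102A}$ for $|s|\le2Z^{-\delta}$. Cauchy's estimate on the circle $|s-s_{1}|=Z^{-\delta}$ now gives $|g^{(i)}(s_{1})|\le A!\,Z^{-101A}$ for all $i\le A$. This contradicts (\ref{eq-large}).
\end{proof}

\section{A uniform bound outside a small set of curves.}\label{sec-most}

\subsection{Curves with an idle step of large degree.}

\begin{proposition}\label{prop-most}
For every $0<\epsilon<1$ there is an integer $N\le(2/\epsilon)^{O(1)}$ such that all but $O_{\epsilon}(X^{\epsilon})$ of the curves $E'$ with $\eta(E')\le3\log X$ have the following properties, for all $P'$ and $m$ as in Notation \ref{not-point}:
\begin{enumerate}
\item every step of degree at least $N^{2}$ is large;
\item if $B_{P'}=1$ or $\hh(P')\le\log X$, then no step of degree at least $N^{2}$ is idle.
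\end{enumerate}
\end{proposition}
\begin{proof}
We may suppose that $X$ is large in terms of $\epsilon$. We first discard the curves with a large Szpiro ratio, which are known to be rare (compare \cite{FNT}). By \cite{BS}, the number of curves of conductor $\F$ is at most $\F^{1/2+o(1)}$. So only $O(X^{\epsilon})$ curves have conductor at most $X^{\epsilon/2}$. The remaining curves satisfy $S_{E'}\le6/\epsilon$ and $\eta(E')\ge\frac\epsilon2\log X$. With $h$ and $\mu$ as in Section \ref{sec-chain}, Proposition \ref{prop-szpiro} gives for them
$$\rho\ll\epsilon^{-5},\qquad h\gg\epsilon^{6}\log X.$$
So $h\ge1$, and (a) holds once $N^{2}$ exceeds a suitable multiple of $\epsilon^{-5}$.

Suppose that (b) fails, for a point $P'$ and a step of degree $D\ge N^{2}$. Let $T$ be given by Proposition \ref{prop-gap}. Then $T\ne0$, $DT=0$ and $D\ll\mu^{8}\ll(h+\log X)^{8}$. By (\ref{eq-torsion}) and Proposition \ref{prop-gap}(c), we have $\|P'\|\ge1/(2D\sqrt{y_{E'}})$. If $B_{P'}=1$, Lemma \ref{lem-den} then gives $h\le\eta(E')+\log D$. So under either hypothesis of (b),
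$$h\ll\log X,\qquad D\ll(\log X)^{8}.$$

Let $\alpha_{0}$ be the abscissa of $P'$ on the model $Y^{2}=x^{3}-27c_{4}x-54c_{6}$ of $E'$, and let $\alpha_{1},\alpha_{2},\alpha_{3}$ be the roots of the cubic. Put
$$t_{0}=\frac{\alpha_{3}-\alpha_{1}}{\alpha_{2}-\alpha_{1}},\qquad x_{0}=\frac{\alpha_{0}-\alpha_{1}}{\alpha_{2}-\alpha_{1}}.$$
There is a complex isomorphism $E'\simeq\Leg_{t_{0}}$ under which $P'$ has abscissa $x_{0}$, and $[\Q(t_{0},x_{0}):\Q]\le6$. The logarithmic heights of the $\alpha_{i}$ are $O(h+\eta(E'))$, by Lemma \ref{lem-eta} and, for $\alpha_{0}$, by \cite[Theorem 1.1]{Diff}. So $t_{0}$ and $x_{0}$ have height at most $Z=X^{c_{1}}$, for an absolute constant $c_{1}\ge1$.

Take $\delta=\epsilon/(6c_{1})$, and let $\kappa$ be given by Proposition \ref{prop-count}. On $\Leg_{t_{0}}$, Lemma \ref{lem-size} and Proposition \ref{prop-gap}(c) give
$$|x_{0}-x(T)|\le Z^{7}e^{-2N^{2}h/5}.$$
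This is at most $Z^{-\kappa}$ once $N^{2}$ exceeds a suitable multiple of $\kappa\epsilon^{-6}$, and we choose $N$ accordingly. Summing the bound of Proposition \ref{prop-count} over $D$, we find $O(X^{\epsilon/2}(\log X)^{24})$ possibilities for $(t_{0},x_{0})$.

Finally, $(t_{0},x_{0})$ determines $E'$ over $\Q$. Indeed, if $(E_{1},P_{1})$ and $(E_{2},P_{2})$ give the same pair, there is an isomorphism $\iota:E_{1}\longrightarrow E_{2}$ over $\overline\Q$ with $\iota(P_{1})=P_{2}$. Every Galois conjugate of $\iota$ agrees with $\iota$ at the point $P_{1}$ of infinite order, and so equals $\iota$. Thus $\iota$ is defined over $\Q$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-most}.}

By the theorems of Mazur \cite{Mazur} and Kenku \cite{Kenku}, an isogeny class over $\Q$ contains at most $8$ curves, and any two of them are linked by an isogeny of degree at most $163$. So if $H(E)\le X$ and $X$ is large, Lemma \ref{lem-eta} shows that every curve $E'$ isogenous to $E$ has $\eta(E')\le3\log X$. Take $N$ from Proposition \ref{prop-most}, and discard the $O_{\epsilon}(X^{\epsilon})$ curves $E$ which are isogenous to one of its exceptional curves.

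Let $E$ be one of the remaining curves, let $\sigma=\sigma_{r}\circ\dots\circ\sigma_{1}$, and let $n\ge N$. The chain
$$\mathrm{id},\quad[n],\quad\sigma_{1}\circ[n],\quad\dots,\quad\sigma\circ[n]$$
has $r+1$ steps. All have degree at least $N^{2}$, and so all are large.

If $B_{P'}=1$ or $\hh(P')\le\log X$, none of these steps is idle. By Lemma \ref{lem-chain}, at least $r+1$ prime factors of $B_{nP}$ do not divide $B_{mP'}$. This proves (b), and it proves (a) when $B_{P'}=1$.

In any case at most one step is idle, by Proposition \ref{prop-gap}. So at least $r$ prime factors of $B_{nP}$ do not divide $B_{mP'}$. If $B_{P'}>1$, any prime factor of $B_{P'}$ divides both $B_{nP}$ and $B_{mP'}$, and so provides one more. This completes the proof of (a).\qed

\begin{thebibliography}{99}

\bibitem{BMZ} Yu. Bilu, D. Masser and U. Zannier, \emph{An effective ``theorem of Andr\'e'' for CM-points on a plane curve}, Math. Proc. Cambridge Philos. Soc. 154 (2013).

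\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989).

\bibitem{BS} A. Brumer and J. H. Silverman, \emph{The number of elliptic curves over $\Q$ with conductor $N$}, Manuscripta Math. 91 (1996).

\bibitem{David} S. David, \emph{Minorations de formes lin\'eaires de logarithmes elliptiques}, M\'em. Soc. Math. France 62 (1995).

\bibitem{David97} S. David, \emph{Points de petite hauteur sur les courbes elliptiques}, J. Number Theory 64 (1997).

\bibitem{EEW} M. Einsiedler, G. Everest and T. Ward, \emph{Primes in elliptic divisibility sequences}, LMS J. Comput. Math. 4 (2001).

\bibitem{EIMS} G. Everest, P. Ingram, V. Mah\'e and S. Stevens, \emph{The uniform primality conjecture for elliptic curves}, Acta Arith. 134 (2008).

\bibitem{EK} G. Everest and H. King, \emph{Prime powers in elliptic divisibility sequences}, Math. Comp. 74 (2005).

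\bibitem{EMS} G. Everest, V. Miller and N. Stephens, \emph{Primes generated by elliptic curves}, Proc. Amer. Math. Soc. 132 (2004).

\bibitem{FNT} \'E. Fouvry, M. Nair and G. Tenenbaum, \emph{L'ensemble exceptionnel dans la conjecture de Szpiro}, Bull. Soc. Math. France 120 (1992).

\bibitem{Gabrielov} A. Gabrielov, \emph{Multiplicity of a zero of an analytic function on a trajectory of a vector field}, in The Arnoldfest, Fields Inst. Commun. 24, 1999.

\bibitem{Habegger} P. Habegger, \emph{Diophantine approximations on definable sets}, Selecta Math. 24 (2018).

\bibitem{HaSn} R. Harron and A. Snowden, \emph{Counting elliptic curves with prescribed torsion}, J. Reine Angew. Math. 729 (2017).

\bibitem{HS} M. Hindry and J. H. Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. 93 (1988).

\bibitem{Ingram} P. Ingram, \emph{Multiples of integral points on elliptic curves}, J. Number Theory 129 (2009).

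\bibitem{Kenku} M. A. Kenku, \emph{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}, J. Number Theory 15 (1982).

\bibitem{Kollar} J. Koll\'ar, \emph{Sharp effective Nullstellensatz}, J. Amer. Math. Soc. 1 (1988).

\bibitem{Lang} S. Lang, \emph{Elliptic curves: Diophantine analysis}, Springer, 1978.

\bibitem{Mahe} V. Mah\'e, \emph{Prime power terms in elliptic divisibility sequences}, Math. Comp. 83 (2014); arXiv:1002.4202.

\bibitem{Manin} Yu. I. Manin, \emph{Sixth Painlev\'e equation, universal elliptic curve, and mirror of $\mathbb{P}^{2}$}, Amer. Math. Soc. Transl. Ser. 2, 186 (1998).

\bibitem{Mazur} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978).

\bibitem{Mazzocco} M. Mazzocco, \emph{Picard and Chazy solutions to the Painlev\'e VI equation}, Math. Ann. 321 (2001).

\bibitem{Petsche} C. Petsche, \emph{Small rational points on elliptic curves over number fields}, New York J. Math. 12 (2006).

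\bibitem{AEC} J. H. Silverman, \emph{The arithmetic of elliptic curves}, Springer, 1986.

\bibitem{Diff} J. H. Silverman, \emph{The difference between the Weil height and the canonical height on elliptic curves}, Math. Comp. 55 (1990).

\bibitem{Adv} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

\bibitem{Stange} K. E. Stange, \emph{Integral points on elliptic curves and explicit valuations of division polynomials}, Canad. J. Math. 68 (2016); arXiv:1108.3051.

\end{thebibliography}
\end{document}
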